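# The Cauchy–Born formula and fracture limits for convex–concave atomic chains of arbitrary range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schäffner and Schlömerkemper identified the bulk and Griffith Γ-limits of finite-range Lennard-Jones chains, assuming that the energy admits a special splitting. For pair potentials we replace that assumption by a shape condition and allow any range, including infinite range. The result covers all Mie potentials with summable tails and all Morse potentials above the collapse threshold. For an attractive tail $-c_*r^{-q}$ we also determine the fracture limit for every $q>1$. It is Griffith's energy for $q>2$, Griffith's energy on a logarithmically corrected scale for $q=2$, and a cohesive energy with surface density proportional to $[v]^{2-q}$ for $1<q<2$.

## 1. Setting and results

Let $J:(0,\infty)\to\mathbb R$ be a pair potential and $K\in\mathbb N\cup\{\infty\}$ its range. A *configuration* is an $n$-periodic sequence $z=(z_i)_{i\in\mathbb Z}$ of positive gaps. We write $\sum_i$ and $\langle\cdot\rangle$ for the sum and the average over one period, and call $\{i,\dots,i+j-1\}$ a *window* of length $j$. Put
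$$D_{ij}=z_i+\dots+z_{i+j-1},\qquad Z_{ij}=D_{ij}/j,\qquad e(z)=\sum_{j=1}^K\langle J(D_{ij})\rangle,$$
$$J_j(s)=J(js),\qquad W_k=\sum_{j=1}^kJ_j,\qquad W=W_K .$$
Thus $W$ is the Cauchy–Born density. Its convex envelope on $(0,\infty)$, extended to $0$ by its limit, is denoted $W^{**}$.

Let $\mathcal A_n^\ell$ be the set of continuous functions $u$ that are affine on each cell $[i/n,(i+1)/n]$ and for which $u(x)-\ell x$ is 1-periodic. Write $u^i=u(i/n)$. For strictly increasing $u\in\mathcal A_n^\ell$, set $H_n(u)=e(z)$ with $z_i=n(u^{i+1}-u^i)$. Set $H_n=+\infty$ otherwise. All Γ-limits are taken in $L^1_{\rm loc}(\mathbb R)$.

### Previous results

- Schäffner and Schlömerkemper [SS] proved for $K<\infty$ that the Γ-limit of $H_n$ has density $W^{**}$, and that a rescaled energy converges to Griffith's functional. This extended work in [BG, BLO, BC]. They assume that $J_1$ can be shared among the other interactions so that all the resulting effective potentials have the same nondegenerate minimizer. They verify this for Mie potentials $k_1r^{-p}-k_2r^{-q}$.
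- Ventevogel and Nijboer [V, VN] proved optimality of equal spacing for certain repulsive potentials at fixed density, and for a class of one-well potentials without a density constraint. See also [GR] and the review [BL].
- Jansen, König, Schmidt and Theil [JKST] computed the bulk and surface ground state energies for $K\le\infty$. They assume small pressure, a decay exponent $q>2$, and a diagonal dominance condition on the Hessian.
- For Mie potentials, [LXY] studies energy scaling laws, and [BST] compares configurations of period one and two at fixed density. For general nonconvex chains the Cauchy–Born formula fails [BCST].

### Hypotheses

We always assume that $J$ is convex–concave:

**(S)** $J\in C^2(0,\infty)$ and $J(\infty)=0$. For some $r_0>0$ we have $J''>0$ on $(0,r_0)$ and $J''\le0$ on $[r_0,\infty)$. If $K=\infty$, then $J''(r)=O(r^{-q-2})$ as $r\to\infty$, for some $q>1$.

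It follows that $J$ is nondecreasing and nonpositive on $[r_0,\infty)$. If $K=\infty$, then also $J'=O(r^{-q-1})$ and $J=O(r^{-q})$. We assume in addition one of the following two conditions.

**(A)** $rJ''(r)$ is nonincreasing on $(0,r_0)$.

**(B)** $J''(r)/(r_0-r)$ is nonincreasing on $(0,r_0)$, and $W_k'(s)\ge W_k'(r_0/k)$ for all integers $k\geq3$ and all $s\ge r_0/k$.

Condition (A) puts no restriction on the concave part of $J$ or on the number of wells of $W$. Condition (B) is designed for soft cores such as that of the Morse potential.

**Theorem 1 (bulk limit).** *Let $K\le\infty$. Assume (S), either (A) or (B), and $\inf W>-\infty$ (which is automatic if $K<\infty$). Then, for every configuration and every $M\in\mathbb N$,*
$$e(z)\ \ge\ \big\langle W^{**}(\max\{Z_{iM},\,r_0/M\})\big\rangle. \tag{1}$$
*In particular $e(z)\ge W^{**}(\langle z\rangle)$. For every $\ell>0$, the functionals $H_n$ Γ-converge to*
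$$H(u)=\int_0^1W^{**}(u')\,dx$$
*if $u$ is nondecreasing and $u-\ell x$ is 1-periodic, and to $+\infty$ otherwise.*

For fracture we need a nondegenerate ground state:

**(N)** There is $\gamma>0$ such that $\alpha:=\frac12W''(\gamma)>0$ and $\inf_{|s-\gamma|\ge\eta}W(s)>W(\gamma)$ for every $\eta>0$.

For a positive sequence $y=(y_i)_{i\ge0}$ that is eventually equal to $\gamma$, define
$$\mathcal B(y)=\sum_{i\ge0}\sum_{j=1}^K\big[J(y_i+\dots+y_{i+j-1})-J(j\gamma)\big].$$
As in [BC, SS, JKST], put $\beta=2\inf\mathcal B-\sum_{j=1}^KjJ(j\gamma)$ when $K<\infty$ or $q>2$. We consider three regimes. In II and III we assume $K=\infty$ and $r^qJ(r)\to-c_*<0$ as $r\to\infty$.

| Regime | Scale $d_n$ | Jump energy $\theta(b)$, $b>0$ |
|---|---|---|
| I: $K<\infty$ or $q>2$ | $\sqrt n$ | $\beta$ |
| II: $q=2$ | $\sqrt{n\log n}$ | $\dfrac{c_*}{2\gamma^2}$ |
| III: $1<q<2$ | $n^{1/q}$ | $\dfrac{c_*\,b^{2-q}}{\gamma^2(q-1)(2-q)}$ |

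Put $\theta(0)=0$, $\sigma_n=d_n^2/n$ and $\mathcal E(z)=n\,(e(z)-W(\gamma))$. For $v\in\mathcal A_n^\ell$ define
$$F_n(v)=\mathcal E(z)/\sigma_n,\qquad z_i=\gamma+d_n(v^{i+1}-v^i),$$
provided all $z_i>0$. Set $F_n=+\infty$ in all other cases.

**Theorem 2 (fracture limits).** *Assume (S), either (A) or (B), and (N). Let $\ell\in\mathbb R$. In each regime, $F_n$ Γ-converges to*
$$F(v)=\alpha\int_0^1|v'|^2dx+\sum_{x\in S_v\cap[0,1)}\theta([v](x))$$
*if $v\in SBV_{\rm loc}(\mathbb R)$, $v-\ell x$ is 1-periodic and all jumps are positive, and to $+\infty$ otherwise. In regime I, $0<\beta<\infty$. Sequences with bounded energy are precompact up to additive constants, and for $\ell>0$,*
$$\lim_{n\to\infty}\inf_v F_n(v)=\min_{0\le b\le\ell}\{\alpha(\ell-b)^2+\theta(b)\}.$$

Fracture therefore starts at strains of order $n^{-1/2}$, $(\log n/n)^{1/2}$ and $n^{1/q-1}$ in the three regimes.

### What is new

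Theorem 1 holds at all densities and all ranges, without a splitting or diagonal dominance hypothesis. It applies to Morse potentials, for which the hypothesis of [SS] fails at large $K$ (Section 5). Theorem 2 extends the Griffith Γ-limit to this class and to infinite range. Regimes II and III are, to my knowledge, new even for Mie potentials. Section 5 also shows that (S) alone is insufficient, already for $K=3$.

For Mie potentials, the bulk density at $K=\infty$ can also be obtained by letting $K\to\infty$ in the argument of [SS], and I do not count that case as new. The abstract setting of [SS] allows potentials $J_j$ not derived from a single $J$, and [JKST] allows hard cores. Neither is considered here.

## 2. Subadditive sequences and nested convex envelopes

**Lemma 3.** *Let $G_1,\dots,G_M$ satisfy $G_{j+k}\le G_j+G_k$. Let $w_1,\dots,w_{M-1}\ge0$, and suppose that $u_j=(w_j-w_{M-j})/j$ is nonnegative and nonincreasing for $1\le j<M/2$. Then*
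$$\sum_{j<M}w_jG_j\ \ge\ \frac{G_M}{M}\sum_{j<M}jw_j .$$
*The hypothesis on $u$ holds in each of these cases:*

1. *$M=2$;*
2. *$w_j$ is nonincreasing;*
3. *$w_j=j(M-j)h_j$ with $h_j\geq0$ nonincreasing.*

*Proof.* We first show that
$$A_b:=\frac{\sum_{j\le b}jG_j}{\sum_{j\le b}j^2}\ge\frac{G_M}M\qquad(1\le b<M/2). \tag{2}$$
Choose $b$ minimizing $A_b$ in this range. After subtracting a multiple of $j$ from $G_j$, we may assume $A_b=0$. Minimality gives $\sum_{j=a}^bjG_j\le0$ for $1\le a\le b$. Hence $G_b\le0$, and $\sum_{j\le b}\lambda_jjG_j\le0$ for every nonnegative nondecreasing sequence $\lambda$.

Write $M=N+mb$ with $m\ge0$ and $2b+1\le N\le3b$. Put $c=N-2b-1$, so that $0\le c<b$. Consider the nonempty set of triples in $\{1,\dots,b\}^3$ with sum $N$. Exactly $(j-c)_+$ of them have first entry $j$. Summing subadditivity over these triples gives
$$\#\{\text{triples}\}\cdot G_N\le3\sum_{j\le b}(j-c)_+G_j\le0,$$
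because $(j-c)_+/j$ is nondecreasing. Thus $G_M\le G_N+mG_b\le0$, which proves (2).

Now normalize instead so that $G_M=0$. Then $G_{M-j}\ge-G_j$, and $G_{M/2}\ge0$ if $M$ is even. Consequently
$$\sum_{j<M}w_jG_j\ge\sum_{j<M/2}u_j\,jG_j\ge0$$
by (2) and summation by parts. Cases 1 and 2 are immediate. In case 3, $u_j=(M-j)(h_j-h_{M-j})$. ∎

Fix a compact interval $I\subset(0,\infty)$. We use a standard fact. If $f\in C^2(I)$ has convex envelope $V$ on $I$, then the contact set $C=\{V=f\}$ contains the endpoints of $I$, the function $V$ is affine on each component of $I\setminus C$, and
$$V\in C^{1,1}(I),\qquad V''=f''\mathbf 1_C\quad\text{a.e.} \tag{3}$$
Indeed, $V'=f'$ at interior contact points, and $V'$ is constant on each component of $I\setminus C$.

Let $V_k$ be the convex envelope of $W_k$ on $I$, with contact set $C_k$. Put $V_0=0$ and $C_0=I$.

**Lemma 4.** *Under (S), for all $k\geq0$,*
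$$V_{k+1}\le V_k+J_{k+1}\qquad\text{and}\qquad C_{k+1}\subset C_k .$$

*Proof.* For $x<y$ set
$$R(x,y)=J(y)-J(x)-J'(x)(y-x)=\int_x^y(y-t)J''(t)\,dt .$$

*Claim.* If $R(x,y)\le0$, $x'\ge x$, $y'\ge y$ and $x'<y'$, then $J$ lies above its chord on $[x',y']$.

This is clear if $x'\ge r_0$, so let $x\le x'<r_0$. The function $J'$ increases strictly up to $r_0$ and is nonincreasing afterwards. Therefore $R(x,y)\le0$ forces $J'(y)<J'(x)$. It follows that $y>r_0$ and that $J'<J'(x)$ on $[y,\infty)$. Hence $R(x,y')\le0$, and
$$R(x',y')=R(x,y')-\int_x^{x'}(y'-t)J''(t)\,dt\le0 .$$
So the difference between $J$ and its chord on $[x',y']$ has nonnegative derivative at $x'$. By the shape of $J'$, this difference first increases and then decreases. It vanishes at both ends, so it is nonnegative. This proves the claim.

The first inequality of the lemma is obvious on $C_k$. Let $(x,y)$ be a component of $I\setminus C_k$. On it, $V_k$ is the chord of $W_k$, and $W_k$ lies above that chord. Thus
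$$\sum_{j\le k}R(jx,jy)=W_k(y)-W_k(x)-W_k'(x)(y-x)\le0 .$$
Some summand is nonpositive, so by the claim $J_{k+1}$ lies above its chord on $[x,y]$. Hence $V_k+J_{k+1}$ lies above the chord of $W_{k+1}$, and therefore above $V_{k+1}$.

Finally, outside $C_k$ we have $V_{k+1}\le V_k+J_{k+1}<W_{k+1}$. ∎

## 3. The basic inequality and the proof of Theorem 1

Let all gaps of $z$ lie in $I$, and fix $s_0\in I$. Define
$$g_j(s)=\begin{cases}\langle(Z_{ij}-s)_+\rangle,&s\ge s_0,\\ \langle(s-Z_{ij})_+\rangle,&s<s_0.\end{cases}$$
Since $\langle Z_{ij}\rangle=\langle z\rangle$, Taylor's formula gives, for $f\in C^{1,1}(I)$,
$$\langle f(Z_{ij})\rangle=f(s_0)+f'(s_0)(\langle z\rangle-s_0)+\int_If''g_j\,ds. \tag{4}$$

The identity $D_{i,j+k}=D_{ij}+D_{i+j,k}$ shows that $G_j=jg_j(s)$ is subadditive in $j$ for each $s$. In particular $g_j\le g_1$. That special case is the nearest-neighbour comparison behind the splitting in [SS]. We use the full subadditivity.

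Put $\kappa_j(s)=j^2J''(js)$, with positive part $\kappa_j^+$, and
$$\bar g_k(s)=\frac{\sum_{j\le k}\kappa_j^+(s)\,g_j(s)}{\sum_{j\le k}\kappa_j^+(s)}\quad(s<r_0),\qquad \bar g_k(s)=g_1(s)\quad(s\ge r_0).$$

**Proposition 5.** *Assume (S) and either (A) or (B). Then, for $1\le k\le\infty$,*
$$g_M(s)\le\bar g_k(s)\qquad\text{whenever } Ms\ge r_0. \tag{5}$$
*Moreover, the convex envelope $V$ of $W$ on $I$ satisfies*
$$e(z)\ge V(s_0)+V'(s_0)(\langle z\rangle-s_0)+\int_IV''\,\bar g_K\,ds. \tag{6}$$

*Proof.* **Step 1: proof of (5).** We may assume $s<r_0$. The weights
$$w_j=j\,(J''(js))_+\mathbf 1_{j\le k}$$
vanish for $j\ge M$. Under (A) they are nonincreasing. Under (B), for $j\le k$ with $js<r_0$,
$$\frac{w_j}{j(M-j)}=s\,\frac{J''(js)}{r_0-js}\cdot\frac{r_0-js}{Ms-js}.$$
Both fractions on the right are positive and nonincreasing in $j$. In either case Lemma 3 gives (5).

**Step 2.** For finite $k\geq1$ we claim that
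$$g_{k+1}(s)\le\bar g_k(s)\qquad\text{for }s\in I\setminus C_{k+1}. \tag{7}$$
Again assume $s<r_0$. If (A) holds, or if $k=1$, apply Lemma 3 with the same weights and $M=k+1$.

Suppose (B) holds and $M=k+1\ge3$. The function $W_M'$ increases on $(0,r_0/M]$. If $Ms<r_0$, then by (B) we have $W_M'\le W_M'(s)$ to the left of $s$ and $W_M'\ge W_M'(s)$ to the right. The tangent at $s$ then lies below $W_M$, so $s\in C_M$. Hence $s\notin C_M$ implies $Ms\ge r_0$, and (7) follows from (5).

**Step 3: finite $K$.** By Lemma 4, $J_j\ge V_j-V_{j-1}$. Applying (4) and summing over $j$ gives
$$e(z)\ge V(s_0)+V'(s_0)(\langle z\rangle-s_0)+\int_IT\,ds,\qquad T=\sum_{j\le K}(V_j''-V_{j-1}'')g_j .$$
We show that $T\ge V''\bar g_K$ almost everywhere.

Given $s$, let $k\in\{0,\dots,K\}$ be the largest index with $s\in C_k$. By nestedness and (3), for almost every $s$,
$$V_j''(s)=W_j''(s)\ge0\quad(1\le j\le k),\qquad V_j''(s)=0\quad(k<j\le K).$$
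If $k=0$ or $s\ge r_0$, all these numbers vanish and there is nothing to prove.

Otherwise, $\kappa_j(s)<0$ implies $js>r_0$, and then $g_j\le\bar g_k$ by (5). Therefore
$$\sum_{j\le k}\kappa_jg_j\ge\bar g_k\sum_{j\le k}\kappa_j=W_k''\,\bar g_k .$$
If $k=K$, this is the desired inequality. If $k<K$, then $V''(s)=0$, and (7) gives
$$T=\sum_{j\le k}\kappa_jg_j-W_k''g_{k+1}\ge W_k''(\bar g_k-g_{k+1})\ge0 .$$

**Step 4: $K=\infty$.** Here $W_k\to W$ in $C^2(I)$, so $V_k\to V$ uniformly. The sets $C_k$ decrease, so $V_k''=W_k''\mathbf 1_{C_k}$ converges boundedly almost everywhere. Hence $V_k\to V$ in $C^1(I)$ and $V_k''\to V''$ in $L^1(I)$. Also $\bar g_k=\bar g_\infty$ on $I$ once $k\ge r_0/\min I$. So (6) passes to the limit. ∎

### Proof of Theorem 1

**The inequality (1).** Take $s_0=r_0/M$ and an interval $I=[s_-,s_+]$ containing $s_0$ and all gaps in its interior. In (6), use $\bar g_K\ge g_M$ for $s\ge s_0$ and $\bar g_K\ge0$ for $s<s_0$. This gives
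$$e(z)\ge\big\langle V(\max\{Z_{iM},s_0\})-V'(s_0)(s_0-Z_{iM})_+\big\rangle .$$
We have $V\ge W^{**}$ and
$$V'(s_0)\le\frac{W(s_+)-\inf W}{s_+-s_0}.$$
Letting $s_+\to\infty$ proves (1). Taking $M$ to be a large multiple of $n$ gives $e(z)\ge W^{**}(\langle z\rangle)$.

**Lower bound.** The function $W^{**}$ is convex and bounded above near infinity, so it is nonincreasing. Let $u_n\to u$ with bounded energy. Then $u$ is nondecreasing and $u-\ell x$ is periodic.

Fix $M$. The functions $\tilde u_n=M^{-1}\sum_{k=0}^{M-1}u_n(\cdot+k/n)$ are increasing, converge to $u$, and have slope $Z_{iM}$ on the $i$-th cell. By (1),
$$H_n(u_n)\ge\int_0^1W^{**}(\tilde u_n'+r_0/M)\,dx .$$
The integrand is a convex, bounded, Lipschitz function of the slope on $[0,\infty)$, so its recession function vanishes there. Weak-* lower semicontinuity of convex functionals of measures [AFP, Theorem 2.34] gives
$$\liminf_n H_n(u_n)\ge\int_0^1W^{**}(u'+r_0/M)\,dx .$$
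Let $M\to\infty$ and use monotone convergence.

**Upper bound.** Suppose first that $u$ is continuous and piecewise affine with positive slopes. By dominated convergence, its interpolants satisfy $H_n(u_n)\to\int_0^1W(u')$.

Each value $W^{**}(s)$ is an infimum of convex combinations of two values of $W$. Replacing each slope by a fine alternation of two slopes, and using lower semicontinuity of the upper Γ-limit, we obtain the bound $H(u)$ for such $u$.

For general $u$ with $H(u)<\infty$, let $u_t=(1-t)u+t\ell x$ with $0<t<1$. Then
$$H(u_t)\le(1-t)H(u)+tW^{**}(\ell).$$
The piecewise affine interpolants of $u_t$ have positive slopes and converge to $u_t$. Their energy $H$ is at most $H(u_t)$, by Jensen's inequality and the monotonicity of $W^{**}$. Letting $t\to0$ completes the proof. ∎

**Remark (all pressures).** Let $E_N(p)$ be the infimum of energy plus $p$ times length, over free chains of $N$ atoms. Under the hypotheses of Theorem 1,
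$$E_N(p)/N\to\inf_s\,(W(s)+ps)\qquad\text{for every }p\ge0 .$$
For the lower bound, append a gap $r_0$ and repeat the chain periodically. This adds only nonpositive interactions, so $E_N(p)\ge N\inf_s(W(s)+ps)-pr_0$. Equal spacing gives the upper bound.

## 4. Proof of Theorem 2

### 4.1 Coercivity and the elastic energy

Since $W''\le0$ on $[r_0,\infty)$, we have $\gamma<r_0$. Split each gap as
$$z_i=\hat z_i+o_i,\qquad \hat z_i=\min\{z_i,r_0\}.$$
Quantities built from $\hat z$ carry a hat.

**Lemma 6.** *There are $c>0$, $M\in\mathbb N$ and a convex function $\omega$, equal to $W-W(\gamma)$ near $\gamma$, such that every configuration satisfies*
$$\mathcal E(z)\ge\mathcal E(\hat z)\ge\max\Big\{\sum_i\omega(\hat Z_{iM}),\ c\sum_i(\hat z_i-\gamma)^2\Big\}.$$

*Proof.* The first inequality holds because $J$ is nondecreasing on $[r_0,\infty)$.

By (N), there is a compact interval $U\subset(\gamma/2,r_0)$ centred at $\gamma$ on which $W''>0$, and such that the tangent to $W$ at each point of $U$ lies below $W$ on $(0,r_0]$. Indeed, $W$ is convex in a neighbourhood of $\gamma$ and exceeds $W(\gamma)$ by a fixed amount outside it. Moreover, the tangent at $s$ tends to the constant $W(\gamma)$ uniformly on $(0,r_0]$ as $s\to\gamma$.

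Apply (6) to $\hat z$ with $s_0=\gamma$ and an interval $I=[s_-,r_0]$ containing $U$ and all $\hat z_i$. Since $V=W$ on $U$,
$$\mathcal E(\hat z)\ge n\int_UW''\bar g_K\,ds.$$
Define $\omega$ by $\omega(\gamma)=\omega'(\gamma)=0$ and $\omega''=W''\mathbf 1_U$. Fix $M\ge2r_0/\gamma$. On $U$ we have $\bar g_K\ge g_M$ by (5), and $\bar g_K\ge c_1g_1$ by the definition of $\bar g_K$. Also $\omega(s)\ge c_2(s-\gamma)^2$ on $(0,r_0]$. Here $c_1,c_2>0$ are independent of $z$ and $n$. Formula (4) now gives both bounds. ∎

Put $\varepsilon_n=d_n/n$, so that $\varepsilon_n\to0$ and $\sigma_n=n\varepsilon_n^2$. Suppose $F_n(v_n)\le C$. We suppress the dependence of $z$ on $n$. Lemma 6 gives
$$\sum_i(\hat z_i-\gamma)^2\le C\sigma_n. \tag{8}$$
On the circle $\mathbb T=\mathbb R/\mathbb Z$ write $Dv_n=f_n\,dx+\mu_n$, where on the $i$-th cell
$$f_n=(\hat z_i-\gamma)/\varepsilon_n,\qquad \mu_n=(o_i/\varepsilon_n)\,dx\ge0 .$$
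By (8), $f_n$ is bounded in $L^2$. Hence $\mu_n(\mathbb T)=\ell-\int f_n$ is bounded too. This bounds the variation of $v_n$ and proves the compactness assertion.

For the lower bound, let $v_n\to v$. Pass to a subsequence realizing the lower limit of the energies, along which
$$f_n\rightharpoonup f\ \text{ in }L^2,\qquad \mu_n\overset{*}{\rightharpoonup}\mu\ge0 .$$
Then $Dv=f\,dx+\mu$.

Whenever $f_n\rightharpoonup f$ in $L^2$, we have
$$\liminf_n\mathcal E(\hat z)/\sigma_n\ge\alpha\int_{\mathbb T}f^2. \tag{9}$$
To see this, note that $\tilde f_n=M^{-1}\sum_{k=0}^{M-1}f_n(\cdot+k/n)$ also converges weakly to $f$. For bounded $\varphi$, Lemma 6 and convexity give
$$\frac{\mathcal E(\hat z)}{\sigma_n}\ge\int\frac{\omega(\gamma+\varepsilon_n\tilde f_n)}{\varepsilon_n^2}\ge\int\Big[\frac{\omega(\gamma+\varepsilon_n\varphi)}{\varepsilon_n^2}+\frac{\omega'(\gamma+\varepsilon_n\varphi)}{\varepsilon_n}(\tilde f_n-\varphi)\Big].$$
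The right side tends to $\alpha\int(2\varphi f-\varphi^2)$. Letting $\varphi\to f$ in $L^2$ proves (9).

Conversely, let $\phi$ be smooth with periodic derivative, and put $z_i^0=\gamma+d_n(\phi^{i+1}-\phi^i)$. Then
$$\mathcal E(z^0)/\sigma_n\to\alpha\int_0^1|\phi'|^2. \tag{10}$$
Indeed, expand $J(D^0_{ij})$ around $j\gamma$, noting that $|D_{ij}^0-j\gamma|\le Cj\varepsilon_n$. The linear terms sum to $W'(\gamma)\sum_i(z_i^0-\gamma)=0$. For each $j$, the remainders summed over $i$ and divided by $\sigma_n$ tend to $\frac12j^2J''(j\gamma)\int|\phi'|^2$. If $K=\infty$, these quantities are dominated by $Cj^{-q}$. This proves (10).

For the upper bounds it suffices to treat *simple* functions $v$. By this we mean that $v$ is the sum of such a $\phi$ and a step function with finitely many jumps $b_a>0$ per period, at points $x_a$ near which $\phi'=0$. Every $v$ with $F(v)<\infty$ is a limit of simple functions, in $L^1_{\rm loc}$ and in energy. To construct them, keep finitely many jumps. Then approximate $v'$ in $L^2$ by smooth functions that vanish near those jumps and have the mean needed to preserve $\ell$.

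### 4.2 Regime I

Here $\sigma_n=1$. Call a sequence of configurations *tame* if it satisfies (8). Set
$$t_{ij}(z)=J(D_{ij})-J(j\gamma)\quad(j\le K),\qquad t_{ij}(z)=0\quad(j>K).$$
A tame sequence has boundedly many gaps per period outside $(\gamma/2,r_0)$. Thus $D_{ij}\ge j\gamma/4$ for all large $j$ and $n$. Consequently there is $j_0$ such that, for large $n$,
$$|t_{ij}(z)|\le Cj^{-q}\qquad(j\ge j_0), \tag{11}$$
with $q>2$. If $K<\infty$, take $j_0>K$ and $q=3$.

**Splitting.** A cut at an index $m_n$ is *quiet* if $z_{m_n+k}\to\gamma$ for every fixed $k\in\mathbb Z$. For a tame sequence, every arc of $\mathbb T$ contains the positions $m_n/n$ of a quiet cut. Indeed, divide its indices into blocks of length $\lfloor\sqrt n\rfloor$. On one block $\sum(\hat z_i-\gamma)^2=O(n^{-1/2})$, and we cut at its midpoint.

Let boundedly many quiet cuts divide $\mathbb Z/n\mathbb Z$ into arcs, grouped into sets $P_0,\dots,P_m$. Let $z^{(a)}$ equal $z$ on $P_a$ and $\gamma$ elsewhere. Then
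$$\mathcal E(z)=\sum_{a=0}^m\mathcal E(z^{(a)})+o(1). \tag{12}$$
In fact, $t_{ij}(z)-\sum_at_{ij}(z^{(a)})$ vanishes unless the window crosses a cut. There are $O(j)$ such windows of length $j$. For fixed $j$ their contributions tend to zero, because the cuts are quiet. By (11), the total contribution of length $j\geq j_0$ is $O(j^{1-q})$, which is summable. This proves (12).

**One crack.** Suppose $z$ is tame, $z_h\to\infty$ for some $h=h_n$, and $z_{h+i}=\gamma$ for $n/4<i<3n/4$. Set $y_i^\pm=z_{h\pm(i+1)}$ for $0\le i<n/2$, and $y_i^\pm=\gamma$ for larger $i$. Then
$$\mathcal E(z)=\mathcal B(y^+)+\mathcal B(y^-)-\sum_{j\le K}jJ(j\gamma)+o(1). \tag{13}$$
Indeed, (11) also holds for $y^\pm$. So the windows of length $j\ge n/4$ contribute $O(n^{2-q})$ to $\mathcal E(z)$ and to $\mathcal B(y^\pm)$. For $j<n/4$, exactly $j$ windows contain $h$. By dominated convergence, their total contribution tends to $-\sum_jjJ(j\gamma)$. The remaining nonzero terms are exactly those of $\mathcal B(y^+)$ and $\mathcal B(y^-)$ with $j<n/4$.

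Apply (13) with an arbitrary fixed $y^+=y^-$ and with $z_h=n$. Lemma 6 then gives $\beta\ge c(r_0-\gamma)^2>0$. The choice $y\equiv\gamma$ shows that $\beta<\infty$.

**Lower bound.** The measure $\mu_n$ is carried by boundedly many cells. Therefore $\mu$ is a finite sum of positive atoms, at points $x_1,\dots,x_m$. These are the jumps of $v$, and $f=v'$. After passing to a subsequence, for each $a$ there is an index $h$ with $h/n\to x_a$ and $z_h\to\infty$.

For small $\rho>0$, choose quiet cuts on both sides of each $x_a$, at distances between $\rho/2$ and $\rho$. Let $P_a$ be the enclosed arc, and let $P_0$ be the complement of these arcs. By (13), $\mathcal E(z^{(a)})\ge\beta-o(1)$ for $a\ge1$. Applying (9) to $z^{(0)}$ along a further subsequence, and using (12), we get
$$\liminf_nF_n(v_n)\ge\alpha\int_{\{\operatorname{dist}(x,S_v)>\rho\}}|v'|^2+m\beta .$$
Now let $\rho\to0$.

**Upper bound.** Let $v$ be simple, and let $y$ be admissible for $\mathcal B$. Start from $z^0$. At each $h_a=\lfloor nx_a\rfloor$, place the finitely many nontrivial entries of $y$ on both sides, reading outwards, and set
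$$z_{h_a}=\gamma+d_nb_a-2\sum_{i\ge0}(y_i-\gamma).$$
The resulting configurations are tame and correspond to functions $v_n\in\mathcal A_n^\ell$ converging to $v$. Cut on both sides of each $x_a$, inside the neighbourhood where $\phi'=0$. By (10), (12) and (13),
$$F_n(v_n)\to\alpha\int_0^1|v'|^2+\sum_a\Big(2\mathcal B(y)-\sum_{j\le K}jJ(j\gamma)\Big).$$
Taking the infimum over $y$ gives the upper bound.

### 4.3 Regimes II and III

Now $\sigma_n\to\infty$ and $\sigma_n\ll d_n\ll n$. For $\tau>0$ set
$$\psi_j^\tau(t)=J(j\tau+t)-J(j\tau).$$
If $j\tau\ge r_0$, this function is concave and nondecreasing on $[0,\infty)$ and vanishes at $0$. In particular it is subadditive.

**Lemma 7.** *Let $b,\tau>0$. Suppose $1\le j_n=O(\sigma_n)$ and $k_n/d_n\to\infty$, where $k_n=\infty$ is allowed. Then*
$$\frac1{\sigma_n}\sum_{j_n\le j\le k_n}j\,\psi_j^\tau(bd_n)\to\frac{\gamma^2}{\tau^2}\,\theta(b).$$

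*Proof.* The decay of $J$ and $J'$ gives $|\psi_j^\tau(bd_n)|\le C\min\{j^{-q},d_nj^{-q-1}\}$.

If $q<2$, then $\sigma_n=d_n^{2-q}$. The expression is a Riemann sum in $t=j/d_n$, dominated by the integrable function $C\min\{t^{1-q},t^{-q}\}$. Its limit is
$$c_*\int_0^\infty t\big[(\tau t)^{-q}-(\tau t+b)^{-q}\big]dt=\frac{c_*b^{2-q}}{\tau^2(q-1)(2-q)} .$$
The integral is evaluated by differentiating in $b$.

If $q=2$, then $\sigma_n=\log n$. The terms with $j>d_n$ sum to $O(1)$, and $\sum_{j\le d_n}j|J(j\tau+bd_n)|=O(1)$. What remains is
$$-\sum_{j_n\le j\le d_n}jJ(j\tau)=\Big(\frac{c_*}{\tau^2}+o(1)\Big)\log\frac{d_n}{j_n}=\Big(\frac{c_*}{2\tau^2}+o(1)\Big)\log n .\qquad∎$$

**Lower bound.** Fix $\tau>\gamma$. By (8) and Cauchy–Schwarz, $\hat D_{ij}\le j\gamma+\sqrt{Cj\sigma_n}$ for $j\le n$. Hence there is $\Lambda>0$ such that $\hat D_{ij}\le j\tau$ for $\Lambda\sigma_n\le j\le n$.

Put $O_{ij}=D_{ij}-\hat D_{ij}$. If $O_{ij}>0$, then $\hat D_{ij}\ge r_0$. So $J(D_{ij})-J(\hat D_{ij})\ge0$ for all $i,j$. For $j$ in the range above, concavity gives the stronger bound
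$$J(D_{ij})-J(\hat D_{ij})\ge\psi_j^\tau(O_{ij}). \tag{14}$$

Let $I_1,\dots,I_m$ be disjoint closed arcs of $\mathbb T$, and let $0<b_a<\mu(\operatorname{int}I_a)$. For large $n$,
$$O^a:=\sum_{i/n\in I_a}o_i\ge b_ad_n .$$
Choose $\rho\in(0,1)$ smaller than the distances between the arcs. A window of length $j\le\rho n$ then meets at most one arc. Let $O_{ij}^a$ be the part of $O_{ij}$ coming from $I_a$. We have
$$0\le O_{ij}^a\le O^a,\qquad \sum_iO_{ij}^a=jO^a .$$
For $\Lambda\sigma_n\le j\le\rho n$ and large $n$, concavity and monotonicity yield
$$\sum_i\psi_j^\tau(O_{ij})\ge\sum_a\sum_i\frac{O^a_{ij}}{O^a}\,\psi_j^\tau(O^a)\ge\sum_aj\,\psi_j^\tau(b_ad_n).$$
Sum over these $j$, use (14) and Lemma 7, and let $\tau\downarrow\gamma$. We obtain
$$\liminf_n\frac{\mathcal E(z)-\mathcal E(\hat z)}{\sigma_n}\ge\sum_{a=1}^m\theta(b_a). \tag{15}$$

Suppose $\mu$ had a nonatomic part of mass $\delta>0$. For every $m$ we could then choose $m$ arcs with $b_a=\delta/(2m)$. Since $m\,\theta(\delta/(2m))\to\infty$, this would contradict the energy bound. So $\mu$ is purely atomic. Hence $v\in SBV_{\rm loc}$, its jumps are positive, and $v'=f$.

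Taking small arcs around any finite set of atoms shows that the left side of (15) is at least $\sum\theta([v])$. Adding (9) proves the lower bound.

**Upper bound.** Let $v$ be simple. Obtain $z$ from $z^0$ by adding $b_ad_n$ to the gap with index $\lfloor nx_a\rfloor$, for each $a$. The corresponding functions $v_n\in\mathcal A^\ell_n$ converge to $v$.

Fix $0<\tau<\gamma$. For large $n$, all $z_i^0\ge\tau$. For $j\ge r_0/\tau$, concavity and subadditivity give
$$\sum_i\big[J(D_{ij})-J(D^0_{ij})\big]\le\sum_i\psi_j^\tau(D_{ij}-D^0_{ij})\le\sum_aj\,\psi_j^\tau(b_ad_n).$$
For $j<r_0/\tau$, only boundedly many terms change, each by a bounded amount. By (10) and Lemma 7,
$$\limsup_nF_n(v_n)\le\alpha\int_0^1|v'|^2+\frac{\gamma^2}{\tau^2}\sum_a\theta(b_a).$$
Letting $\tau\uparrow\gamma$ gives the upper bound.

In all three regimes, compactness and Γ-convergence imply convergence of the infima. The formula for $\min F$ follows from Jensen's inequality and the subadditivity and monotonicity of $\theta$. This completes the proof of Theorem 2. ∎

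## 5. Examples and a counterexample

### Inverse powers

Let
$$J(r)=\sum_m a_mr^{-p_m}-\sum_l b_lr^{-q_l},$$
where both sums are finite and nonempty, the coefficients are positive, and $p_m>p>q_l>1$ for some $p$ and all $m,l$.

The function $r^{p+2}J''(r)$ decreases strictly from $+\infty$ to $-\infty$. This gives (S) with $q=\min q_l$. It also gives (A), since $rJ''=r^{-p-1}\cdot r^{p+2}J''$. The function $W$ has the same form as $J$, so $s^{p+1}W'(s)$ has positive derivative and exactly one zero. This gives (N).

Both theorems therefore apply for every $K\le\infty$. The class includes the 12–6 potential and all Mie potentials with $q>1$, and all three regimes occur in it.

### Morse potentials

After rescaling length and energy, a Morse potential is
$$J(r)=ae^{-2r}-2e^{-r},\qquad\text{with}\qquad W_\infty(s)=\frac a{e^{2s}-1}-\frac2{e^s-1}.$$
For $a<4$ the infinite-range chain collapses, since $W_\infty(0+)=-\infty$.

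**Proposition 8.** *For every $a>4$ and $K\le\infty$, conditions (S), (B) and (N) hold.*

*Proof.* With $r_0=\log(2a)$ we have $J''(r)=2e^{-r}(e^{r_0-r}-1)$. This gives (S) for any $q$. It also gives the first part of (B), because $(e^t-1)/t$ is increasing.

Next we show that, for every $k\le\infty$,
$$W_k'(s)\le0\ \Longrightarrow\ W_k''(s)>0. \tag{16}$$
Put $x=e^{-s}$, $P(x)=\sum_{j\le k}jx^j$ and $Q(x)=\sum_{j\le k}j^2x^j$. Then
$$W_k'=2\big(P(x)-aP(x^2)\big),\qquad W_k''=2\big(2aQ(x^2)-Q(x)\big).$$
It therefore suffices to prove that
$$2P(x)Q(x^2)-Q(x)P(x^2)=\sum_{j,l\le k}jl(2j-l)\,x^{2j+l}>0.$$
Consider the coefficient of $x^N$. Negative terms have $l>2j$, so they occur only if $N<2k$. In that case the restriction $j,l\le k$ removes no positive term. With $m=\lfloor N/2\rfloor$, the coefficient is then at least
$$\sum_{j=1}^mj(N-2j)(4j-N)=\tfrac12m(m+1)(N-2m)(2m+2-N)\ge0 .$$
The coefficient of $x^3$ equals $1$. This proves (16).

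Now let $3\le k<\infty$, and put $\xi=(2a)^{1/k}$ and $y_j=\xi^{k-j}$. Then
$$W_k'(r_0/k)=-e^{-r_0}\sum_{j\le k}j(y_j^2-2y_j).$$
The sum increases with $a$, because $y_j\ge1$. At $a=4$ we have $\xi^k=8$ and $1<\xi\le2$, and summing the series gives
$$(\xi^2-1)^2\sum_{j\le k}j(y_j^2-2y_j)=7\xi(2\xi-1)(2-\xi)+k(\xi^2-1)(2\xi+1)>0 .$$
Hence $W_k'(r_0/k)<0$. By (16), $W_k'$ cannot cross a nonpositive level downwards. This proves the second part of (B).

Finally, $W'>0$ on $[r_0,\infty)$, and $W'$ is negative somewhere. For $K<\infty$ this follows from $J'(0+)<0$, and for $K=\infty$ from $W(0+)=+\infty$. By (16), $W'$ has exactly one zero $\gamma$, and $W''(\gamma)>0$. This gives (N). ∎

These potentials are outside the scope of [SS] for large $K$. Hypothesis (vi) there requires a constant $c_K$ such that $J_K+c_KJ_1$ has zero first derivative and positive second derivative at $\gamma$. For large $K$ this means
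$$-K\,\frac{J''(K\gamma)}{J'(K\gamma)}<\frac{J''(\gamma)}{|J'(\gamma)|}.$$
As $K\to\infty$, $\gamma$ converges to the minimizer of $W_\infty$, where $J'<0$. So the right side stays bounded, while the left side is asymptotic to $K$.

### The convex–concave shape alone is not enough

Let $K=3$. Choose $0\le\chi\in C_c^\infty(0.9,1.1)$ with $\chi(1)=1$. For $L>0$, define $J$ by requiring $J=0$ on $[3.3,\infty)$ and
$$J''(r)=\tfrac12(2.7-r)_++L\chi(r/2)-\chi(r/3).$$
Then (S) holds with $r_0=2.7$, and
$$W''(s)\ge(4L-9)\chi(s)-4\chi(2s/3)-\chi(s/3).$$
The last two terms vanish for $s\le1.35$. For large $L$ we therefore have $W''\ge0$ on $(0,1]$ and $\int_1^sW''\ge0$ for all $s\ge1$. The tangent at $1$ lies below $W$, so $W^{**}(1)=W(1)$.

However, the configuration with alternating gaps $1+h$ and $1-h$ has
$$e(z)=W(1)+\tfrac12h^2\big(J''(1)+J''(3)\big)+o(h^2),\qquad J''(1)+J''(3)=-0.15 .$$
Thus $e(z)<W^{**}(\langle z\rangle)$ for small $h\neq0$. Both the inequality and the Γ-limit formula of Theorem 1 fail, so some hypothesis beyond (S) is necessary.
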